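\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mc}{\mathcal}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\TAP}{\mathrm{TAP}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Ons}{\mathrm{Ons}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\Pari}{\mathrm{Par}}
\newcommand{\Cpx}{\mathcal{C}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{Tr}
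\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\diag}{diag}

\title{The annealed TAP complexity of the Ising spin glass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the annealed complexity of the generalized Thouless--Anderson--Palmer (TAP) free energy of Chen, Panchenko and Subag, for every mixed $p$-spin Ising model without external field and at every level. It is the supremum of the Bray--Moore functional over the laws of the local field whose TAP correction is replica symmetric.

We then compare this formula with the Legendre transform conjectured by Boursier. The complexity is strictly larger as soon as the constrained Parisi measure has two positive points in its support. In particular, throughout the low-temperature phase of the Sherrington--Kirkpatrick model, the conjecture fails at the equilibrium level and on an interval above it. At high levels, a Legendre formula is exact for every model. The proofs combine a Kac--Rice formula for semiconvex functions with a monotonicity formula for the entropy along the Auffinger--Chen diffusion.
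\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Setting}

Physicists have proposed two different formulas for the mean number of metastable states of an Ising spin glass. One preserves a supersymmetry and is a Legendre transform of a Parisi-type free energy, while the other breaks it. We determine the exponential growth rate of this mean and compare it with the supersymmetric prediction.

Let $\xi(t)=\sum_{p\ge2}\beta_p^2t^p\not\equiv0$, with $\sum_p2^p\beta_p^2<\infty$. Odd degrees are allowed. The model is \emph{pure} if only one $\beta_p$ is nonzero, and \emph{mixed} otherwise. Let $H$ be the centered Gaussian field on $[-1,1]^N$ with covariance $N\xi(\langle\bfm,\bfm'\rangle/N)$. For $\zeta\in\mc P([0,1])$, write $\zeta(t)=\zeta([0,t])$ and let $\Phi_\zeta$ solve the Parisi PDE
\begin{equation}\label{eq:PDE}
\partial_t\Phi_\zeta=-\frac{\xi''(t)}2\bigl(\partial_{xx}\Phi_\zeta+\zeta(t)(\partial_x\Phi_\zeta)^2\bigr),\qquad\Phi_\zeta(1,x)=\log(2\cosh x).
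\end{equation}
Set
\[
\mc U_\zeta(q)=\frac12\int_q^1t\xi''(t)\zeta(t)\dd t,\qquad\Pari(\zeta)=\Phi_\zeta(0,0)-\mc U_\zeta(0),\qquad h_\zeta(q,a)=\sup_x\bigl(ax-\Phi_\zeta(q,x)\bigr).
\]
The Parisi functional $\Pari$ is strictly convex \cite{AC15b}. We denote its minimizer by $\zeta_\eq$ and its minimum, the limiting free energy, by $f_\eq$.

For $\mu\in\mc P([-1,1])$ with second moment $q$, let $\TAP(\mu,\zeta)=-\int h_\zeta(q,\cdot)\dd\mu-\mc U_\zeta(q)$. For $\bfm\in[-1,1]^N$, let $\mu_\bfm=\frac1N\sum_i\delta_{m_i}$ and $q_\bfm=|\bfm|^2/N$. The generalized TAP free energy of \cite{CPS} is
\[
F_\TAP(\bfm)=H(\bfm)-S(\bfm),\qquad S(\bfm)=-N\min_{\zeta\in\mc P([q_\bfm,1])}\TAP(\mu_\bfm,\zeta).
\]
We write $\zeta_\bfm$ for the minimizer. Let $\mc N_\ve(f)$ be the number of critical points $\bfm\in(-1,1)^N$ of $F_\TAP$ such that $|F_\TAP(\bfm)/N-f|<\ve$. The origin is always a critical point, at level $f_\eq$.

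Boursier \cite[Conjecture 1]{Bou26a} conjectured that, for all $f\ge f_\eq$, the exponential growth rate of $\E\mc N_\ve(f)$ tends as $\ve\to0$ to
\begin{equation}\label{eq:conj}
-\Lambda^*(f)=\inf_{\theta\in[0,1]}\bigl(\Lambda(\theta)-\theta f\bigr),\qquad\Lambda(\theta)=\theta\min_{\zeta(\{0\})\ge\theta}\Pari(\zeta).
\end{equation}
(The constraint $\zeta(\{0\})=\theta$ used there gives the same infimum.) The main annealed result of that paper, \cite[Theorem 1]{Bou26a}, is a lower bound. It holds under a stationarity hypothesis, and it counts the critical points of a functional in which $\zeta$ is frozen.

\subsection{Main results}

\subsubsection{The annealed complexity}
For $t\in(0,1]$, set
\[
A(t)=t\xi'(t),\qquad\vartheta(t)=t\xi'(t)-\xi(t),\qquad\kappa(t)=\frac{t\xi''(t)}{\xi'(t)+t\xi''(t)},\qquad\sigma^2(t)=\kappa(t)A(t)-\vartheta(t),
\]
and $\Ons(t)=\frac12\bigl(\xi(1)-\xi(t)-(1-t)\xi'(t)\bigr)$. The ratio $t\xi''/\xi'$ is the mean of $p-1$ under the weights $p\beta_p^2t^{p-1}$. Hence $\kappa$ is constant for a pure model and increasing for a mixed one. Since $\mathrm d\vartheta=\kappa\dd A$, we have $\sigma^2(t)=\int_0^tA\dd\kappa$, which is zero in the first case and positive in the second. We write $\gamma_T$ for the centered Gaussian law of variance $T$ and $\KL$ for relative entropy.

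\begin{definition}[Replica-symmetric laws]\label{def:RS}
Let $\nu\ne\delta_0$ be a probability measure on $\R$ with finite second moment, and set $q=\int\tanh^2\dd\nu$. Let $\mathrm dX_t=\xi''(t)\tanh(X_t)\dd t+\sqrt{\xi''(t)}\dd B_t$ with $X_q\sim\nu$. We write $\nu\in\mathrm{RS}$ if
\begin{equation}\label{eq:RS}
\int_q^t\xi''(s)\bigl(\E\tanh^2(X_s)-s\bigr)\dd s\le0\qquad\text{for all }t\in[q,1].
\end{equation}
With $A,\kappa,\sigma$ evaluated at $q$, set
\[
b=\frac1A\Bigl(\int x\tanh x\dd\nu-(1-q)\xi'(q)\Bigr),\qquad\bar f=\int\log(2\cosh x)\dd\nu+\Ons(q)-\kappa Ab,
\]
and
\begin{equation}\label{eq:C}
\Cpx(\nu,f)=-\KL(\nu\,|\,\gamma_{\xi'(q)})+\frac12\kappa Ab^2-\frac{(f-\bar f)^2}{2\sigma^2}.
\end{equation}
When $\sigma=0$, the last fraction is $0$ if $f=\bar f$ and $+\infty$ otherwise.
\end{definition}

Condition \eqref{eq:RS} is the criterion of \cite{CPS} for the TAP correction to be the classical one. For the Sherrington--Kirkpatrick (SK) model, \eqref{eq:C} is the action of Bray and Moore \cite{BM80}, written as a function of the law of the local field.

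\begin{theorem}[Annealed complexity]\label{thm:main}
Set $\Sigma(f)=\sup_{\nu\in\mathrm{RS}}\Cpx(\nu,f)$ for $f\ne f_\eq$, and let $\Sigma(f_\eq)$ be the positive part of the same supremum. Then, for every $f\in\R$,
\begin{equation}\label{eq:main}
\lim_{\ve\to0}\liminf_{N\to\infty}\frac1N\log\E\mc N_\ve(f)=\lim_{\ve\to0}\limsup_{N\to\infty}\frac1N\log\E\mc N_\ve(f)=\Sigma(f).
\end{equation}
\end{theorem}

\subsubsection{Failure of the Legendre formula}
We use the following facts from \cite[Theorem 2(b)]{Pei26a}. The function $\Lambda$ is convex and $C^1$ on $(0,1)$. Let $f_1=\Lambda'(1^-)$ and $\theta_*=\zeta_\eq(\{0\})$. If $\theta_*=1$, then $f_1=f_\eq$. Otherwise $\Lambda'$ is an increasing homeomorphism from $(\theta_*,1)$ onto $(f_\eq,f_1)$.

For $f\in(f_\eq,f_1)$, let $\theta_f$ solve $\Lambda'(\theta_f)=f$, and let $\zeta_f$ be the minimizer defining $\Lambda(\theta_f)$. For $f=f_\eq$, let $\zeta_f=\zeta_\eq$.

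\begin{theorem}[Strict inequality]\label{thm:strict}
Let $f=f_\eq$ or $f\in(f_\eq,f_1)$. Then $\Sigma(f)\ge-\Lambda^*(f)$, and the inequality is strict if $\supp\zeta_f$ contains two positive points. If $\supp\zeta_\eq$ contains two positive points, then $\Sigma>0$ on $[f_\eq,f_-)$ for some $f_->f_\eq$.
\end{theorem}

\subsubsection{Validity of the Legendre formula at high levels}
For $q\in[0,1]$ and $v>0$, with $Z$ a standard Gaussian variable, set
\begin{gather*}
\Lambda_q(v)=\log\E\bigl[\bigl(2\cosh(\sqrt{\xi'(q)}Z)\bigr)^v\bigr]+v\,\Ons(q)-\frac{v^2}2\vartheta(q),\\
G_1(q)=\int_0^q\xi''(s)\Bigl(\E\tanh^2\bigl(\xi'(s)+\sqrt{\xi'(s)}Z\bigr)-s\Bigr)\dd s.
\end{gather*}
For $v\le1$ we have $\Lambda_q(v)=v\,\Pari(v\delta_0+(1-v)\delta_q)$. We will see that $f_1=\log2+\frac12\xi(1)+\frac12\max G_1$.

\begin{theorem}[High levels]\label{thm:high}
\textup{(i)} For every $f>f_1$,
\[
\Sigma(f)=\max_{q\in(0,1)}\ \min_{v\ge1}\ \bigl(\Lambda_q(v)-vf\bigr).
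\]
\textup{(ii)} Suppose that $G_1$ has a unique maximizer $q_*$ on $[0,1]$, with $q_*>0$ and $G_1''(q_*)<0$. Then $\Sigma=-\Lambda^*$ on $(f_+,f_1]$ for some $f_+<f_1$.
\end{theorem}

The minimum in (i) is attained at some $v>1$. Thus, above $f_1$, formula \eqref{eq:conj} must be modified for every model, by letting the dual variable exceed $1$. In the replica-symmetric phase $f_1=f_\eq$, and (i) covers all levels above equilibrium.

\begin{corollary}[SK model]\label{cor:SK}
Let $\xi(t)=\beta^2t^2/2$ with $\beta>1$. There exist $f_\eq<f_-\le f_+<f_1$ such that $\Sigma>0\ge-\Lambda^*$ on $[f_\eq,f_-)$ and $\Sigma=-\Lambda^*$ on $(f_+,f_1]$.
\end{corollary}

\subsection{Literature on the TAP complexity}

\subsubsection{Physics background}
Bray and Moore \cite{BM80} computed the mean number of solutions of the classical TAP equations. Their saddle point breaks a supersymmetry of the action. A second saddle point preserves it and is a Legendre transform of the static free energy \cite{CGPM,CLPR}. For the Ising $p$-spin model, Crisanti, Leuzzi and Rizzo \cite{CLR} found that the two solutions cross at an intermediate level. Corollary \ref{cor:SK} establishes a change of regime of this kind.

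\subsubsection{Rigorous approaches}
Fan, Mei and Montanari \cite{FMM} proved a Kac--Rice upper bound for the classical TAP functional of a planted model. Belius, Concetti and Genovese \cite{BCG} computed the Bray--Moore determinant.

For the generalized functional, the closest works are \cite{Bou26a,Bou26b,Pei26a}. In \cite{Bou26b}, Boursier shows under a strict Plefka condition that, on $(f_\eq,f_1)$, $-\Lambda^*(f)$ is the exponent of the \emph{probability} that a TAP state exists at level $f$. She also revises her conjecture there, on the basis of spherical examples in which the annealed complexity exceeds the supersymmetric one. A related spherical phenomenon appears in the full mixtures of Auffinger and Ben Arous \cite{AB13}. Pei \cite{Pei26a} removes the Plefka condition. For convex $\xi$, the non-strict inequality in Theorem \ref{thm:strict} follows from these existence results. Our contributions are the exact annealed exponent, the strict inequality for Ising spins, and the equalities of Theorem \ref{thm:high}.

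We take from \cite[Lemma 2.7]{Bou26a} the observation that the optimality of $\zeta_\bfm$ fixes the subordination point of the Hessian. The determinant estimates use concentration and a Wegner bound, as in \cite{BBM}. The parametrization of the graph of $\nabla S$ is Minty's \cite{Min62}, and the use of time reversal to estimate entropy goes back to F\"ollmer \cite{Fol86}.

\subsection{Perspectives}
Theorem \ref{thm:main} turns the question of equality in Theorem \ref{thm:strict} into a deterministic one, but we do not answer it at every level. For the SK model, the natural guess is that equality begins at the de Almeida--Thouless value of $\theta$ studied in \cite{Pei26b}. We do not address the quenched conjectures of \cite{Bou26a}.

\subsection{Outline of the proof and plan of the paper}

\emph{Section \ref{sec:KR}: the annealed computation.} The correction $S$ is defined by an optimization over $\zeta$, and we do not know that it is twice differentiable. We bound its Hessian from below only, and we write the Kac--Rice formula in a variable close to the vector of local fields. In this variable, the unknown part of the Hessian cannot increase the exponent of the determinant. In the variable $\bfm$, it cannot decrease it. The two resulting bounds match.

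\emph{Section \ref{sec:mono}: a monotonicity formula.} The exponent can only grow when one follows the Auffinger--Chen diffusion from an ancestor to its descendants. This reduces the variational formula to replica-symmetric laws.

\emph{Section \ref{sec:Leg}: comparison with the Legendre transform.} The value $-\Lambda^*(f)$ is attained at the first positive point of $\supp\zeta_f$, and the growth is strict after that point. This gives Theorem \ref{thm:strict}. Running the diffusion for an infinite time gives Theorem \ref{thm:high}. The appendices treat the Parisi PDE, the random determinant and the critical points near the origin.

\subsection{Notation}
We write $u_\zeta=\partial_x\Phi_\zeta$ and $c_\zeta=\partial_{xx}\Phi_\zeta$, and often drop the index. The \emph{Auffinger--Chen process of $\zeta$ started from $(q,\nu)$} solves
\[
\mathrm dX_t=\xi''(t)\zeta(t)u_\zeta(t,X_t)\dd t+\sqrt{\xi''(t)}\dd B_t,\qquad X_q\sim\nu.
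\]
We attach to it
\[
M_t=u_\zeta(t,X_t),\qquad Q(t)=\E M_t^2,\qquad G(t)=\int_q^t\xi''(s)(Q(s)-s)\dd s.
\]
Since $Q(1)<1$,
\begin{equation}\label{eq:contact}
\text{if $r>q$ maximizes $G$ on $[q,1]$, then $r<1$ and $Q(r)=r$.}
\end{equation}
We let $\zeta^{(r)}\in\mc P([r,1])$ be the measure with distribution function $\zeta(\cdot)$ on $[r,1]$. Spaces of measures carry the weak topology. The symbol $\gamma_T^{\otimes N}$ also denotes the density of that law. Constants $C$ never depend on $N$.

\section{The annealed computation}\label{sec:KR}

\subsection{Statement of the result}

\begin{definition}[Types]\label{def:type}
A \emph{type} is a triple $\tau=(q,\zeta,\nu)$, where $q\in[0,1)$, $\zeta\in\mc P([q,1])$ and $\nu\in\mc P(\R)$ has finite second moment, such that the Auffinger--Chen process of $\zeta$ started from $(q,\nu)$ satisfies
\[
Q(q)=q,\qquad G\le0\ \text{ on }[q,1],\qquad G=0\ \text{ on }\supp\zeta.
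\]
\end{definition}

For a type, set $w=\int x\,u(q,x)\dd\nu$, $\chi=\int c(q,x)\dd\nu$ and $\lambda=\xi''(q)\chi$. The definition forces $Q'(q)\le1$. By \eqref{eq:ito}, this is Plefka's inequality
\begin{equation}\label{eq:plefka}
\xi''(q)\int c(q,x)^2\dd\nu\le1.
\end{equation}
If $q>0$, set
\[
b=\frac{w-\xi'(q)\chi}{A},\qquad\bar f=\int\Phi_\zeta(q,\cdot)\dd\nu-\mc U_\zeta(q)-\kappa Ab,
\]
and define $\Cpx(\tau,f)$ by the right-hand side of \eqref{eq:C}. Equivalently, $\Cpx(\tau,f)=\inf_{v\in\R}(\Cpx_v(\tau)-vf)$, where
\begin{equation}\label{eq:Cv}
\Cpx_v(\tau)=-\KL(\nu\,|\,\gamma_{\xi'(q)})+v\Bigl(\int\Phi_\zeta(q,\cdot)\dd\nu-\mc U_\zeta(q)\Bigr)-\frac{v^2}2\vartheta(q)+\frac12\kappa A(b-v)^2.
\end{equation}
By Lemma \ref{lem:opt}, the only type with $q=0$ is the \emph{root} $(0,\zeta_\eq,\delta_0)$. For the root we set $\Cpx_v=vf_\eq$, so that $\Cpx(\tau,f)$ is $0$ at $f=f_\eq$ and $-\infty$ elsewhere.

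If $\zeta=\delta_q$, then $\Phi_\zeta(t,x)=\log(2\cosh x)+\frac12(\xi'(1)-\xi'(t))$ for $t\ge q$. Hence the types $(q,\delta_q,\nu)$ with $q>0$ correspond exactly to the laws $\nu\in\mathrm{RS}$, and the two definitions of $\Cpx$ agree.

\begin{proposition}\label{prop:KR}
For every $f$, both limits in \eqref{eq:main} equal $\sup_\tau\Cpx(\tau,f)$, the supremum being over all types.
\end{proposition}

For $\bfm\in(-1,1)^N$, define $\bfx=(x_i)$ by $m_i=u_{\zeta_\bfm}(q_\bfm,x_i)$, and let $c_i=c_{\zeta_\bfm}(q_\bfm,x_i)$ and $D=\diag(c_i)$. By Lemma \ref{lem:opt},
\[
\tau(\bfm)=\Bigl(q_\bfm,\zeta_\bfm,\frac1N\sum_i\delta_{x_i}\Bigr)
\]
is a type that depends continuously on $\bfm$. When $\bfm$ is given, $q,w,\chi,\lambda,b,\bar f$ refer to $\tau(\bfm)$.

\subsection{Semiconvexity of the TAP correction}

\begin{lemma}\label{lem:semi}
The function $S$ is $C^1$ on $(-1,1)^N$, with $\nabla S(\bfm)=\bfx+\lambda\bfm$. There exists $K=K(\xi)$ such that, for all $\bfm$ and $\bfm'=\bfm+\mathbf d$ in $(-1,1)^N$,
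\begin{equation}\label{eq:semi}
S(\bfm')\ge S(\bfm)+\langle\bfx+\lambda\bfm,\mathbf d\rangle+\mc B_\bfm(\bfm')+\frac\lambda2|\mathbf d|^2-K\sqrt N\,|q_{\bfm'}-q_\bfm|\,|\mathbf d|,
\end{equation}
where $\mc B_\bfm(\bfm')=\sum_i\bigl(h_{\zeta_\bfm}(q_\bfm,m_i')-h_{\zeta_\bfm}(q_\bfm,m_i)-x_id_i\bigr)\ge\frac12|\mathbf d|^2$.
\end{lemma}

\begin{proof}
Write $\zeta=\zeta_\bfm$, $h=h_\zeta$ and $q'=q_{\bfm'}$. Let $\hat c(t,a)=c(t,\partial_ah(t,a))=1/\partial_{aa}h(t,a)$. Since $\hat c\le1$, the bound on $\mc B_\bfm$ holds. By \eqref{eq:PDE},
\[
\partial_th=\frac{\xi''}2(\hat c+\zeta a^2).
\]
By Lemma \ref{lem:reg}, $\partial_a\hat c=\partial_xc/c$ is bounded. Hence so are $\partial_t\partial_ah$ and $\partial_t\hat c=\partial_tc+\partial_xc\,\partial_t\partial_ah$, uniformly in $\zeta$.

Using $\zeta^{(q')}$ as a competitor at $\bfm'$, we get
\begin{align*}
S(\bfm')&\ge\sum_ih(q',m_i')+N\mc U_\zeta(q')\\
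&=\sum_ih(q,m_i')+N\mc U_\zeta(q)+\int_q^{q'}\frac{\xi''(t)}2\Bigl(\sum_i\hat c(t,m_i')+N\zeta(t)(q'-t)\Bigr)\dd t.
\end{align*}
Since $\hat c$ is Lipschitz and $|q'-q|\le2|\mathbf d|/\sqrt N$, the integral equals $\frac N2\lambda(q'-q)+O(\sqrt N|q'-q||\mathbf d|)$. As $N(q'-q)=2\langle\bfm,\mathbf d\rangle+|\mathbf d|^2$, this proves \eqref{eq:semi}.

The map $\bfm\mapsto\bfx+\lambda\bfm$ is continuous. Applying \eqref{eq:semi} also with $\bfm$ and $\bfm'$ exchanged shows that it is the gradient of $S$.
\end{proof}

\subsection{Kac--Rice formula}

A \emph{chart} consists of an open set $O\subset(-1,1)^N\setminus\{0\}$ and a smooth deterministic function $R$ such that, for some $\alpha>0$, the map $Y=\nabla(S+R)$ satisfies
\[
\langle Y(\bfm')-Y(\bfm),\bfm'-\bfm\rangle\ge\alpha|\bfm'-\bfm|^2\qquad\text{for all }\bfm,\bfm'\in O.
\]
Then $Y$ is a homeomorphism onto an open set. Its inverse $y\mapsto\bfm(y)$ is $\alpha^{-1}$-Lipschitz and is locally the gradient of a convex function. Thus its derivative $B=B(y)$ exists and is symmetric almost everywhere, with $0\preceq B\preceq\alpha^{-1}I$.

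Let $\varphi_\bfm$ be the density of $\nabla H(\bfm)$, whose covariance is $\Gamma=\xi'(q)I+\xi''(q)\bfm\bfm^\top/N$.

\begin{lemma}[Kac--Rice in a chart]\label{lem:KR}
Let $\mc E\subset O\times\R$ be a Borel set. The expected number of critical points of $F_\TAP$ with $(\bfm,H(\bfm))\in\mc E$ is $\int_{Y(O)}\mc J(y)\dd y$, where, with $\bfm=\bfm(y)$,
\[
\mc J(y)=\varphi_\bfm(\nabla S(\bfm))\,\E\Bigl[\bigl|\det\bigl(I-\nabla^2(H+R)(\bfm)B\bigr)\bigr|\,\mathbf 1_{\mc E}(\bfm,H(\bfm))\Bigm|\nabla H(\bfm)=\nabla S(\bfm)\Bigr].
\]
\end{lemma}

\begin{proof}
By countable additivity, it suffices to work near a point $\bfm_0\in O$. Regress $H$ on the non-degenerate vector $g=\nabla H(\bfm_0)$. This gives $\nabla H(\bfm)=\nabla\tilde H(\bfm)+J(\bfm)g$, where $\tilde H$ is independent of $g$, and $J$ is smooth, deterministic and invertible near $\bfm_0$. The critical points correspond to the solutions of $\Xi(y)=g$, where
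\[
\Xi(y)=J(\bfm(y))^{-1}\bigl(y-\nabla(\tilde H+R)(\bfm(y))\bigr).
\]
The map $\Xi$ is locally Lipschitz. By the area formula, the expected number of solutions given $\tilde H$ is $\int|\det\nabla\Xi(y)|\,\mathbf 1_{\mc E}\,\varphi_{\bfm_0}(\Xi(y))\dd y$, where $H$ is evaluated at $g=\Xi(y)$. For this value of $g$ we have $\nabla\Xi=J^{-1}(I-\nabla^2(H+R)B)$. Moreover, $\varphi_{\bfm_0}(\Xi(y))/|\det J|$ is the conditional density of $\nabla H(\bfm)$ at $\nabla S(\bfm)$ given $\tilde H$. Averaging over $\tilde H$ gives the formula.
\end{proof}

We will mainly use two charts. The \emph{global chart} is $O=(-1,1)^N\setminus\{0\}$ with $R=2K|\bfm|^2$. By \eqref{eq:semi}, it has $\alpha=1$.

To define the \emph{local chart} at a type $\tau_0$ with parameters $q_0,\lambda_0$, fix $\eta\in(0,\frac14)$, let $k=2K^2/\eta$, and set
\[
R=-\frac{\lambda_0}2|\bfm|^2+\frac k4N(q_\bfm-q_0)^2,\qquad\omega=\lambda_0-k(q_\bfm-q_0),\qquad O=\{\bfm\ne0:|\lambda-\omega|<\eta\}.
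\]
Then $R(\bfm')-R(\bfm)-\langle\nabla R(\bfm),\mathbf d\rangle=-\frac\omega2|\mathbf d|^2+\frac k4N(q_{\bfm'}-q_\bfm)^2$. By \eqref{eq:semi} and Young's inequality, for $\bfm\in O$,
\[
(S+R)(\bfm')-(S+R)(\bfm)-\langle Y(\bfm),\mathbf d\rangle\ge\mc B_\bfm(\bfm')-\eta|\mathbf d|^2\ge(1-2\eta)\mc B_\bfm(\bfm').
\]
Symmetrizing in $\bfm,\bfm'$ shows that this is a chart. Letting $\bfm'\to\bfm$ gives $B\succeq(1-2\eta)BD^{-1}B$. Therefore, in the local chart,
\begin{equation}\label{eq:local}
0\preceq B\preceq\frac D{1-2\eta},\qquad Y(\bfm)=\bfx+(\lambda-\omega)\bfm,\qquad\nabla^2R=-\omega I+\frac{2k}N\bfm\bfm^\top.
\end{equation}

\subsection{The Kac--Rice integrand}

Splitting $\nabla S(\bfm)=\bfx+\lambda\bfm$ along $\bfm$ and $\bfm^\perp$, we find
\[
\Pi:=\frac1N\langle\nabla S,\Gamma^{-1}\nabla S\rangle=\frac{|\bfx|^2}{N\xi'}-\frac{w^2}{q\xi'}+\frac{(w+q\xi''\chi)^2}{q(\xi'+q\xi'')}=\frac{|\bfx|^2}{N\xi'}+\xi''\chi^2-\kappa Ab^2,
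\]
where all functions are evaluated at $q$. Since $\det\Gamma=\xi'(q)^N/(1-\kappa)$, this gives
\begin{equation}\label{eq:density}
\varphi_\bfm(\nabla S(\bfm))\,e^{N\xi''(q)\chi^2/2}=\sqrt{1-\kappa}\;\gamma_{\xi'(q)}^{\otimes N}(\bfx)\,e^{N\kappa Ab^2/2}.
\end{equation}
Next, $\E[H(\bfm)\nabla H(\bfm)]=\xi'(q)\bfm$. So, given $\nabla H=\nabla S$ at $\bfm$, the variable $H(\bfm)/N$ has mean $(1-\kappa)(w+\lambda q)=w-\kappa Ab$ and variance $(\xi(q)-(1-\kappa)A)/N=\sigma^2/N$. Also $S(\bfm)/N=w-\frac1N\sum_i\Phi_{\zeta_\bfm}(q,x_i)+\mc U_{\zeta_\bfm}(q)$. Hence, under this conditioning,
\begin{equation}\label{eq:level}
F_\TAP(\bfm)/N\ \text{ has the law of }\ \bar f+\sigma Z/\sqrt N.
\end{equation}

We recall the law of the Hessian; see for instance \cite[Lemma C.1]{Bou26a}. The compression of $\nabla^2H(\bfm)$ to $\bfm^\perp$ is a GOE matrix with off-diagonal variance $\xi''(q)/N$. It is independent of $(H,\nabla H,(\nabla^2H)\bfm)$ at $\bfm$. Moreover, $\langle e,\nabla^2H(\bfm)e\rangle$ has variance at most $C/N$ for every unit vector $e$. Gaussian regression then gives the following fact.
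\begin{itemize}
\item[(H)] Condition $\nabla H(\bfm)$, or the pair $(H,\nabla H)(\bfm)$, on a value whose squared norm for the inverse covariance is $Ns$. Then $\nabla^2H(\bfm)$ is the sum of a deterministic matrix of norm at most $C\sqrt s$ and of a centered Gaussian matrix whose norm is bounded by $C$ in $L^{2N}$.
\end{itemize}

Let $\mc K=\mc K_{\delta,L}$ be the set of types with $q\ge\delta$ and $\int x^2\dd\nu\le L$. The conditions in Definition \ref{def:type} are closed, and $q=\int u^2\dd\nu$ stays away from $1$ on $\mc K$. Thus $\mc K$ is compact. The functions $w,\chi,b,\bar f$ are continuous on it, because their integrands grow at most linearly.

\begin{lemma}\label{lem:onepoint}
Fix $f$ and $\delta,L,\iota>0$, and let $\ve\in(0,1)$. If $\eta$ is small enough and then $N$ is large enough, the following holds in the local chart at any $\tau_0\in\mc K$, for the event $\mc E$ that $|F_\TAP(\bfm)/N-f|<\ve$. For almost every $y$ such that $\tau(\bfm(y))\in\mc K$,
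\[
\mc J(y)\le e^{\iota N}\mc W(\bfm),\qquad\mc W(\bfm):=\gamma_{\xi'(q)}^{\otimes N}(\bfx)\,e^{N\kappa Ab^2/2}\,\PP\bigl(|\bar f+\sigma Z/\sqrt N-f|<\ve\bigr).
\]
If in addition $x_1\ge\log N$, then $\mc J(y)\ge e^{-\iota N}\,\mc W(\bfm)\det B/\det D$.
\end{lemma}

\begin{proof}
Condition on $\nabla H(\bfm)=\nabla S(\bfm)$. In the mixed case, condition also on a value of $H(\bfm)$ allowed by $\mc E$. Then $\sigma^2(q)\ge\sigma^2(\delta)>0$, so in both cases (H) applies with $s$ bounded.

Complete the compression of $\nabla^2H$ to a GOE matrix $W$ by adding an independent row and column. Let $E=\nabla^2H-W+2k\bfm\bfm^\top/N$ and $e=\bfm/|\bfm|$. The matrix in $\mc J$ is $I+(\omega-W-E)B$, and $\E\|E\|^4$ is bounded independently of $N$. By \eqref{eq:plefka}, \eqref{eq:local} and Lemma \ref{lem:reg}, Lemma \ref{lem:det} applies with $t=\xi''(q)$.

For the lower bound we may assume that $B$ is invertible. If $x_1\ge\log N$, the variable $a$ of Lemma \ref{lem:det}(ii) satisfies $\E a\ge m_1^2/(2Nc_1)-C\ge1$. Both bounds now follow from \eqref{eq:density} and \eqref{eq:level}.
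\end{proof}

\subsection{Upper bound on the complexity}

\begin{proof}[Proof of the upper bound in Proposition \ref{prop:KR}]
Fix a real number $s>\sup_\tau\Cpx(\tau,f)$.

\smallskip\noindent\textbf{Step 1: reduction to a compact set of types.}
We use the global chart, in which $|y-\nabla S|$ and $|\bfx-\nabla S|$ are at most $C\sqrt N$. Thus $N\Pi\ge\max(|y|^2,|\bfx|^2)/C-CN$, and $\int e^{-N\Pi/8}\dd y\le C^N$. By (H), the conditional $L^2$ norm of the determinant is at most $C^N(1+\sqrt\Pi)^N\le C^Ne^{N\Pi/8}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:crude}
\mc J(y)\le C^Ne^{-N\Pi/8}\times\xi'(q)^{-N/2}e^{-N\Pi/4}\,\PP(\mc E\mid\nabla H=\nabla S)^{1/2}.
\end{equation}

We first show that the points with $q_\bfm<\delta$ contribute at most $e^{sN}$ when $\delta$ and $\ve$ are small. If $f=f_\eq$, then $s>0$, and this follows from Lemma \ref{lem:origin}. If $f\ne f_\eq$, let $d=|f-f_\eq|/2$. Since $S(\bfm)/N\to-f_\eq$ as $q_\bfm\to0$, these points satisfy $|H(\bfm)|\ge dN$. Given $\nabla H=\nabla S$, the variable $H(\bfm)$ has variance at most $N\xi(q)$ and mean at most $N\sqrt{\xi(q)\Pi}$ in absolute value. Hence
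\[
\PP(\mc E\mid\nabla H=\nabla S)^{1/2}\le2\exp\Bigl(-\frac N4\bigl(d/\sqrt{\xi(q)}-\sqrt\Pi\bigr)_+^2\Bigr)\le2\exp\Bigl(-\frac{Nd^2}{8\xi(q)}+\frac{N\Pi}4\Bigr).
\]
As $\xi'(q)^{-1/2}e^{-d^2/(8\xi(q))}\to0$ when $q\to0$, the claim follows from \eqref{eq:crude}.

Now fix $\delta$. If $|\bfx|^2>LN$, then $\Pi\ge L/C-C$. By \eqref{eq:crude}, the points with $q_\bfm\ge\delta$ and $|\bfx|^2>LN$ contribute at most $e^{sN}$ when $L$ is large. It remains to count the points with $\tau(\bfm)\in\mc K$.

\smallskip\noindent\textbf{Step 2: local bound.}
Let $\tau_0=(q_0,\zeta_0,\nu_0)\in\mc K$, and choose $v$ such that $\Cpx_v(\tau_0)-vf<s$. By Chernoff's bound,
\[
\mc W(\bfm)\le\gamma_{\xi'(q)}^{\otimes N}(\bfx)\exp\Bigl(N\bigl(\tfrac12\kappa Ab^2+v\bar f+\tfrac12v^2\sigma^2-vf+|v|\ve\bigr)\Bigr).
\]
The sum of the first three terms is continuous on $\mc K$, and subtracting $\KL(\nu\,|\,\gamma_{\xi'(q)})$ from it gives $\Cpx_v$.

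Take $\eta$ small, and then a small neighborhood $\mc V$ of $\tau_0$ in $\mc K$. Every $\bfm$ with $\tau(\bfm)\in\mc V$ lies in the local chart at $\tau_0$, and $|y_i-x_i|\le\eta$. So the empirical law of $y$ is arbitrarily close to $\nu_0$. Since $|\bfx|^2\le LN$, we also have $\gamma_{\xi'(q)}^{\otimes N}(\bfx)\le e^{\iota N}\gamma_{\xi'(q_0)}^{\otimes N}(y)$ with $\iota$ arbitrarily small. We integrate in $y$, using Lemma \ref{lem:onepoint}, Sanov's theorem and the lower semicontinuity of $\KL$. For suitable $\eta$ and $\mc V$, and for large $N$, the points with $\tau(\bfm)\in\mc V$ contribute at most $e^{N(s+|v|\ve)}$.

Finitely many such neighborhoods cover $\mc K$. Letting $N\to\infty$ and then $\ve\to0$ concludes the proof.
\end{proof}

\subsection{Lower bound on the complexity}

\begin{proof}[Proof of the lower bound in Proposition \ref{prop:KR}]
The critical point $\bfm=0$ accounts for the root. Let $\tau_0=(q_0,\zeta_0,\nu_0)$ be a type with $q_0>0$ and $\Cpx(\tau_0,f)>-\infty$. Parametrize the cube by $m_i=u_{\zeta_0}(q_0,z_i)$. Let $\mc Z$ be the set of $z\in\R^N$ whose empirical law is within distance $\varrho$ of $\nu_0$ and such that
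\[
|z|^2\le N\Bigl(1+\int x^2\dd\nu_0\Bigr),\qquad z_1\in[2\log N,2\log N+1].
\]
The last constraint costs $e^{-O(\log^2N)}$. Tilting the other coordinates to $\nu_0$ and using the law of large numbers gives
\begin{equation}\label{eq:sanov}
\gamma_{\xi'(q_0)}^{\otimes N}(\mc Z)\ge\exp\bigl(-N\,\KL(\nu_0\,|\,\gamma_{\xi'(q_0)})-o(N)\bigr).
\end{equation}

By Lemma \ref{lem:reg}, the numbers $x_i-z_i$ and $\log(c_i/c_{\zeta_0}(q_0,z_i))$ are bounded by a constant. By Lemma \ref{lem:opt}, $(q_\bfm,\zeta_\bfm)\to(q_0,\zeta_0)$ as $\varrho\to0$, uniformly in $N$ and $z\in\mc Z$. So, for each $\ell$, these numbers tend to $0$ uniformly over the indices with $|z_i|\le\ell$. The other indices form a fraction $O(\ell^{-2})$.

Fix $\iota>0$ and take $\eta$ as in Lemma \ref{lem:onepoint}. For small $\varrho$ and $z\in\mc Z$, the type $\tau(\bfm)$ lies in a fixed set $\mc K$ and is close to $\tau_0$. Hence $\bfm$ is in the local chart at $\tau_0$. For large $N$ we also have $x_1\ge\log N$ and
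\[
\frac{\mc W(\bfm)}{\det D}\ge\frac{\gamma_{\xi'(q_0)}^{\otimes N}(z)}{\prod_ic_{\zeta_0}(q_0,z_i)}\exp\Bigl(N\bigl(\Cpx(\tau_0,f)+\KL(\nu_0\,|\,\gamma_{\xi'(q_0)})-\iota\bigr)\Bigr).
\]
In the pure case we used that $\bar f(\tau_0)=f$, so that the probability in $\mc W$ equals $1$.

By the area formula, $\det B\dd y=\mathrm d\bfm=\prod_ic_{\zeta_0}(q_0,z_i)\dd z$. Lemmas \ref{lem:KR} and \ref{lem:onepoint}, together with \eqref{eq:sanov}, give $\E\mc N_\ve(f)\ge e^{N(\Cpx(\tau_0,f)-3\iota)}$ for large $N$.
\end{proof}

\section{A monotonicity formula for the complexity}\label{sec:mono}

\subsection{An entropy inequality}

The next lemma is Girsanov's theorem in inverted time. For a function $g(T,x)$, write $\mc Lg=xg/T-\partial_xg$.

\begin{lemma}\label{lem:girsanov}
Let $0<T_0<T_1$. Let $\mathrm dX_T=a(T,X_T)\dd T+\mathrm dB_T$ on $[T_0,T_1]$, where $a$ is bounded and Lipschitz in $x$, $X_{T_0}\sim\nu$, and $\KL(\nu\,|\,\gamma_{T_0})<\infty$. Let $g$ be measurable, with $g,\partial_xg,\partial_{xx}g$ bounded, and set
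\[
\tilde X=X_{T_0}-T_0\int_{T_0}^{T_1}g(T,X_T)\frac{\mathrm dT}T.
\]
If $W$ is a standard Brownian motion started from $0$, then for every Lipschitz function $\psi$ on $\R^2$,
\[
\log\E e^{\psi(W_{T_0},W_{T_1})}\ge\E\psi(\tilde X,X_{T_1})-\KL(\nu\,|\,\gamma_{T_0})-\int_{T_0}^{T_1}\E\Bigl[\Bigl(\frac12(a+g)^2-\mc Lg\Bigr)(T,X_T)\Bigr]\dd T.
\]
\end{lemma}

\begin{proof}
By mollification we may assume that $g$ is smooth. Let $\PP$ and $\mathbb W$ be the laws of $X$ and $W$ on $[T_0,T_1]$. Then
\[
\KL(\PP\,|\,\mathbb W)=\KL(\nu\,|\,\gamma_{T_0})+\frac12\int\E a^2\dd T.
\]
Under $\mathbb W$, the process $V_s=sX_{1/s}$, $s\in[1/T_1,1/T_0]$, is a Brownian motion. The process $k_s=s^{-1}g(1/s,X_{1/s})$ is bounded and adapted to it. Let $\ell=\int k\dd V-\frac12\int k^2\dd s$. By Girsanov's theorem, $V-\int_{1/T_1}^\cdot k\dd s$ has under $e^\ell\,\mathbb W$ the law that $V$ has under $\mathbb W$. Together with Jensen's inequality, this gives
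\[
\log\E_{\mathbb W}e^{\psi(X_{T_0},X_{T_1})}=\log\E_{\mathbb W}e^{\psi(\tilde X,X_{T_1})+\ell}\ge\E_\PP\bigl[\psi(\tilde X,X_{T_1})+\ell\bigr]-\KL(\PP\,|\,\mathbb W).
\]
In the time $T=1/s$, the Riemann sums of $\int k\dd V$ evaluate $k=Tg$ at right endpoints. Converting to a forward It\^o integral, we get
\[
\int k\dd V=-\int Tg\dd\Bigl(\frac{X_T}T\Bigr)-\int\partial_xg\dd T=-\int g\dd X_T+\int\mc Lg\dd T.
\]
Since $\int k^2\dd s=\int g^2\dd T$, we obtain $\E_\PP\ell=\int\E[\mc Lg-ag-\frac12g^2]\dd T$. The lemma follows.
\end{proof}

\subsection{From ancestors to descendants}

Let $\tau=(q,\zeta,\nu)$ be a type and let $X$ be its Auffinger--Chen process. We use the time change $T=\xi'(t)$, so that $\mc Lg=xg/\xi'(t)-\partial_xg$. For $t>q$, define $b(t)$ by
\begin{equation}\label{eq:b}
A(t)b(t)=w-\xi'(q)\chi+\int_q^t\zeta\dd A.
\end{equation}
For a smooth compactly supported function $g(t,x)$, set
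\[
\mc I(g)=\int\xi''(t)\,\E\Bigl[\Bigl(\mc Lg-b\,u\,g-\frac12g^2\Bigr)(t,X_t)\Bigr]\dd t.
\]

\begin{proposition}[Monotonicity]\label{prop:mono}
Suppose that $\tau$ is the root, or that $q>0$ and $\KL(\nu\,|\,\gamma_{\xi'(q)})<\infty$. Let $r>q$ satisfy $G(r)=0$. Then $\tau_r=(r,\zeta^{(r)},\Law X_r)$ is a type. For every $v\in\R$ and every $g\in C_c^\infty((q,r)\times\R)$,
\[
\Cpx_v(\tau_r)\ge\Cpx_v(\tau)+\frac12\int_q^rA\,(b-v)^2\dd\kappa+\mc I(g).
\]
In particular, $\Cpx(\tau_r,f)\ge\Cpx(\tau,f)+\mc I(g)$ for every $f$.
\end{proposition}

\begin{proof}
By \eqref{eq:contact}, $\tau_r$ is a type, and $Q(t)=t$ wherever $G(t)=0$. In particular this holds on $\supp\zeta$.

\smallskip\noindent\textbf{Step 1: identification of $b(t)$.}
Let $\rho(t)=\E[(\mc Lu)(t,X_t)]$. By \eqref{eq:ito}, $(\xi'\rho)'=\zeta\,(\xi'Q)'$. Write $\xi'Q=A+\xi'\cdot(Q-t)$ and integrate the second part by parts. Since $Q(t)=t$ at $q$ and on $\supp\zeta$, we get
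\begin{equation}\label{eq:rho}
\rho(t)=t\,b(t)+\zeta(t)(Q(t)-t).
\end{equation}
At $t=r$, this shows that $b(r)$ is the parameter $b$ of $\tau_r$.

\smallskip\noindent\textbf{Step 2: the entropy.}
Write $\KL_t=\KL(\Law X_t\,|\,\gamma_{\xi'(t)})$. Apply Lemma \ref{lem:girsanov} with $a=\zeta u$, with the test function $(b-\zeta)u+g$, and with $\psi$ depending only on its second argument. Optimizing over $\psi$ by the Donsker--Varadhan formula yields
\[
\KL_r\le\KL_q+\int_q^r\xi''\Bigl(\frac12b^2Q+(\zeta-b)\rho\Bigr)\dd t-\mc I(g).
\]
For the root, apply the lemma from a time $t_0\downarrow0$ and use $\KL_{t_0}\le\xi'(t_0)/2$. By \eqref{eq:rho}, the integral equals
\[
\int_q^r\Bigl(\zeta b-\frac{b^2}2\Bigr)\dd\vartheta+\frac12\int_q^r\zeta^2\dd G+\frac12\int_q^r(\zeta-b)^2\dd G.
\]
The first term is $\frac12\int\kappa\dd(Ab^2)$, because $\mathrm d\vartheta=\kappa\dd A$ and $\mathrm d(Ab^2)=(2\zeta b-b^2)\dd A$.

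In the other two terms, only the components of $\{G<0\}$ contribute. On such a component $\zeta$ is constant, and $G$ vanishes at both ends. Hence $\int\zeta^2\dd G=\int\zeta\dd G=0$. By \eqref{eq:b}, $A\cdot(\zeta-b)$ is also constant there, so $(\zeta-b)^2$ is nonincreasing. Therefore $\int(\zeta-b)^2\dd G=-\int G\dd(\zeta-b)^2\le0$ on each component. We conclude that
\begin{equation}\label{eq:KLinc}
\KL_r-\KL_q\le\frac12\int_q^r\kappa\dd(Ab^2)-\mc I(g).
\end{equation}

\smallskip\noindent\textbf{Step 3: conclusion.}
By \eqref{eq:ito}, the increment of $\E\Phi_\zeta(t,X_t)-\mc U_\zeta(t)$ between $q$ and $r$ is
\[
\frac12\int_q^r\xi''\zeta\,(Q+t)\dd t=\int_q^r\zeta\dd\vartheta+\frac12\int_q^r\zeta\dd G=\int_q^r\kappa\dd(Ab).
\]
Inserting this and \eqref{eq:KLinc} into \eqref{eq:Cv} gives
\[
\Cpx_v(\tau_r)-\Cpx_v(\tau)\ge\frac12\Bigl[\kappa A(b-v)^2\Bigr]_q^r-\frac12\int_q^r\kappa\dd\bigl(A(b-v)^2\bigr)+\mc I(g).
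\]
An integration by parts gives the stated inequality. The last assertion follows because $\kappa$ is nondecreasing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\tau$ be a type with $q>0$ and $\Cpx(\tau,f)>-\infty$, and let $r=\max\supp\zeta$. Then $\zeta^{(r)}=\delta_r$, so $\Law X_r\in\mathrm{RS}$. If $r>q$, Proposition \ref{prop:mono} with $g=0$ gives $\Cpx(\tau_r,f)\ge\Cpx(\tau,f)$. Thus $\sup_\tau\Cpx(\tau,f)=\Sigma(f)$, and Proposition \ref{prop:KR} concludes the proof.
\end{proof}

\section{Comparison with the Legendre transform}\label{sec:Leg}

Unless stated otherwise, the Auffinger--Chen processes of this section start from $(0,\delta_0)$. We also allow $\zeta(\cdot)$ to be one of the step functions
\[
\zeta_{v,q}=v\mathbf 1_{[0,q)}+\mathbf 1_{[q,1]},\qquad v>0.
\]
The Cole--Hopf formula gives $\Lambda_q(v)=v\,\Pari(\zeta_{v,q})$. The function $G$ of $\zeta\equiv1$ is $G_1$.

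\subsection{Supersymmetric types}

\begin{lemma}\label{lem:susy}
Let $q\in(0,1)$. Suppose that $\zeta=\theta>0$ on $[0,q)$ and that $\tau=(q,\zeta^{(q)},\Law X_q)$ is a type. Then $b=\theta$. For $f=\Pari(\zeta)+\frac\theta2G(q)$, we have $\Cpx(\tau,f)=\theta(\Pari(\zeta)-f)$.
\end{lemma}

\begin{proof}
By \eqref{eq:ito}, $w-\xi'(q)\chi=\theta\xi'(q)Q(q)=\theta A$, so $b=\theta$. Again by \eqref{eq:ito},
\[
\E\Phi_\zeta(q,X_q)-\Phi_\zeta(0,0)=\frac\theta2\bigl(\vartheta(q)+G(q)\bigr).
\]
Hence $\E\Phi_\zeta(q,X_q)-\mc U_\zeta(q)=f+\theta\vartheta(q)$. By Girsanov's theorem, $X_q$ has density $e^{\theta(\Phi_\zeta(q,\cdot)-\Phi_\zeta(0,0))}$ with respect to $\gamma_{\xi'(q)}$. Its relative entropy is therefore $\frac{\theta^2}2(\vartheta(q)+G(q))$. Thus \eqref{eq:Cv} becomes
\[
\Cpx_v(\tau)-vf=-\frac{\theta^2}2G(q)+\frac{\sigma^2}2(v-\theta)^2,
\]
whose minimum is $-\frac{\theta^2}2G(q)=\theta(\Pari(\zeta)-f)$.
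\end{proof}

\begin{remark}
The optimality conditions in \cite[Lemma 2.9]{Bou26a} are the hypotheses of Lemma \ref{lem:susy}. So the lower bound of \cite[Theorem 1]{Bou26a} is the value of $\Cpx$ at one particular type.
\end{remark}

For $\theta\in(0,1)$, write the minimizer defining $\Lambda(\theta)$ as $\zeta=\theta\delta_0+(1-\theta)\pi$. Then
\begin{equation}\label{eq:constrained}
\supp\pi\subset\operatorname*{arg\,max}_{[0,1]}G,\qquad\Lambda'(\theta)=\Pari(\zeta)+\frac\theta2\max G.
\end{equation}
Both statements follow from the first variation \eqref{eq:first}. For the second, note that $\theta'\mapsto\theta'\Pari(\theta'\delta_0+(1-\theta')\pi)$ touches $\Lambda$ from above at $\theta$. Letting $\theta\uparrow1$ gives $f_1=\Lambda(1)+\frac12\max G_1$, where $\Lambda(1)=\log2+\frac12\xi(1)$.

\subsection{The strict inequality}

\begin{proof}[Proof of Theorem \ref{thm:strict}]
\textbf{Step 1: the starting type.}
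If $f=f_\eq$, let $\tau$ be the root and $q=0$. Then $\Cpx(\tau,f)=0=-\Lambda^*(f)$.

Let $f\in(f_\eq,f_1)$ and $\zeta=\zeta_f$. Then $\max G>0$. Otherwise $(0,\zeta,\delta_0)$ would be a type, so $\zeta=\zeta_\eq$, and \eqref{eq:constrained} would give $f=f_\eq$. Hence $q=\min\supp\pi$ is positive. By \eqref{eq:contact} and \eqref{eq:constrained}, $\tau=(q,\zeta^{(q)},\Law X_q)$ is a type. Lemma \ref{lem:susy} gives
\[
\Cpx(\tau,f)=\Lambda(\theta_f)-\theta_ff=-\Lambda^*(f).
\]
This proves that $\Sigma(f)\ge-\Lambda^*(f)$. In both cases, \eqref{eq:b} reads $A(t)b(t)=\int_0^t\zeta\dd A$.

\smallskip\noindent\textbf{Step 2: strict growth.}
Let $0<q_1<q_2$ be points of $\supp\zeta_f$, so that $q\le q_1$. By Proposition \ref{prop:mono} with $r=q_2$,
\begin{equation}\label{eq:gain}
\Sigma(f)\ge-\Lambda^*(f)+\mc I(g)\qquad\text{for all }g\in C_c^\infty((q_1,q_2)\times\R).
\end{equation}
Suppose that $\mc I(g)\le0$ for all such $g$. Then the linear part of $\mc I$ vanishes. Fix $t\in(q_1,q_2)$ and let $T=\xi'(t)$. By continuity in time, the law $p$ of $X_t$ solves $p'=(b(t)u(t,x)-x/T)p$ in the sense of distributions. So $p$ is proportional to $e^{b(t)\Phi_\zeta(t,\cdot)}\gamma_T$. Since $\Phi_\zeta(t,x)\ge x$, it follows that
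\[
\log\E e^{zX_t}\ge\frac T2(z+b(t))^2-C\qquad\text{for all }z>0.
\]
On the other hand, $|u|\le1$ gives $\log\E e^{zX_t}\le\frac T2z^2+z\int_0^t\xi''\zeta\dd s$. Letting $z\to\infty$, we obtain $b(t)\le\frac1T\int_0^t\xi''\zeta\dd s$, that is,
\[
\int_{[0,t]}\Bigl(1-\frac{s\xi'(s)}{t\xi'(t)}\Bigr)\zeta(\mathrm ds)\le\int_{[0,t]}\Bigl(1-\frac{\xi'(s)}{\xi'(t)}\Bigr)\zeta(\mathrm ds).
\]
This is impossible, because $\zeta$ charges $(0,t)$. Hence $\mc I(g)>0$ for some $g$.

\smallskip\noindent\textbf{Step 3: levels close to $f_\eq$.}
Suppose that $0<q_1<q_2$ lie in $\supp\zeta_\eq$, so that $f_1>f_\eq$. Take $g$ from Step 2 at $f=f_\eq$. By \eqref{eq:constrained}, $\Pari(\zeta_f)\le f$, so $\zeta_f\to\zeta_\eq$ as $f\downarrow f_\eq$. For $f$ close to $f_\eq$, the time support of $g$ therefore lies between two positive points of $\supp\zeta_f$, and \eqref{eq:gain} applies. The quantity $\mc I(g)$ is continuous in $\zeta$, and $\Lambda^*(f)\to0$. Thus $\liminf_{f\downarrow f_\eq}\Sigma(f)>0$.
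\end{proof}

\subsection{High levels}

Let $\nu_{v,q}$ be the probability measure proportional to $\cosh^v(x)\,\gamma_{\xi'(q)}(\mathrm dx)$. It is the law of $X_q$ for $\zeta_{v,q}$. For $\nu\in\mathrm{RS}$, formula \eqref{eq:Cv} reads
\begin{equation}\label{eq:CvRS}
\Cpx_v(\nu)=\Lambda_q(v)-\KL(\nu\,|\,\nu_{v,q})+\frac12\kappa A(b-v)^2.
\end{equation}
The next lemma shows that the entropy dominates the last term when $v\ge1$.

\begin{lemma}\label{lem:high}
Let $\nu\in\mathrm{RS}$ and $v>0$. With $\kappa$ and $A$ evaluated at $q$,
\[
\KL(\nu\,|\,\nu_{v,q})\ge\frac{\kappa+(1-\kappa)A/\xi'(1)}{1+(1-v)_+\xi''(1)}\cdot\frac A2(b-v)^2.
\]
In particular, $\Cpx_v(\nu)\le\Lambda_q(v)$ for $v\ge1$.
\end{lemma}

\begin{proof}
We may assume that the entropy is finite. Let $T_0=\xi'(q)$, and let $\mathrm dX_T=\tanh(X_T)\dd T+\mathrm dB_T$ on $[T_0,\infty)$ with $X_{T_0}\sim\nu$. Then $M_T=\tanh X_T$ is a martingale. It\^o's formula gives
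\[
\frac{\mathrm d}{\mathrm dT}\E\log\cosh X_T=\frac{1+\E M_T^2}2,\qquad\E[X_TM_T]-T=w-T_0=A(b-1).
\]
Define $t(T)$ by $\xi'(t(T))=T$ for $T\le\xi'(1)$, and set $t(T)=1$ for larger $T$. Let
\[
J=\int_{T_0}^\infty\frac{\mathrm dT}{t(T)T^2}=\int_q^1\frac{\kappa(t)\dd A(t)}{A(t)^2}+\frac1{\xi'(1)}.
\]
Since $\kappa$ is nondecreasing and at most $1$, we have $\kappa+(1-\kappa)A/\xi'(1)\le JA\le1$. Condition \eqref{eq:RS} says that $G\le0$, so an integration by parts gives $\int_q^1A(t)^{-2}\dd G(t)\le0$. Together with $\E M_T^2\le1$, this yields
\begin{equation}\label{eq:J}
\int_{T_0}^\infty\frac{\E M_T^2}{t(T)^2T^2}\dd T\le J.
\end{equation}

For $\alpha\in\R$, apply Lemma \ref{lem:girsanov} with $a=\tanh$ and
\[
g(T,x)=\frac{\alpha\tanh x}{t(T)T},\qquad\psi(x,x')=(v-1)\log\cosh x+\log\cosh x'.
\]
Its left-hand side is $\log\int\cosh^v\dd\gamma_{T_0}+\frac12(T_1-T_0)$, and
\[
\E\Bigl[\frac12(a+g)^2-\mc Lg\Bigr]=\frac12\E M_T^2+\frac{\alpha^2\,\E M_T^2}{2t(T)^2T^2}-\frac{\alpha A(b-1)}{t(T)T^2}.
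\]
Rearranging, letting $T_1\to\infty$ and using \eqref{eq:J}, we get
\[
\KL(\nu\,|\,\nu_{v,q})\ge(v-1)\E\bigl[\log\cosh\tilde X-\log\cosh X_{T_0}\bigr]+\alpha JA(b-1)-\frac{\alpha^2}2J.
\]
By the martingale property, $\E[M_{T_0}(\tilde X-X_{T_0})]=-\alpha JA$. Moreover, $(\tilde X-X_{T_0})^2\le\alpha^2T_0^2J^2\le\alpha^2J\xi''(1)$. Since $0\le(\log\cosh)''\le1$, Taylor's formula gives
\[
\KL(\nu\,|\,\nu_{v,q})\ge\alpha JA(b-v)-\frac{\alpha^2}2J\bigl(1+(1-v)_+\xi''(1)\bigr).
\]
It remains to optimize over $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:high}\textup{(i)}]
Let $\Psi(q)=\min_{v\ge1}(\Lambda_q(v)-vf)$ for $q\in(0,1]$. Since $\Lambda_q(v)\ge v^2\xi(q)/2$, the minimum is attained and $\Psi$ is continuous. Since $\Lambda_0(v)=v\Lambda(1)$ and $f>f_1\ge\Lambda(1)$, we have $\Psi(q)\to-\infty$ as $q\to0$. So $\Psi$ attains its maximum at some $q\in(0,1]$. By Lemma \ref{lem:high}, $\Sigma(f)\le\Psi(q)$.

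Let $v$ attain the minimum in $\Psi(q)$, and let $\zeta=\zeta_{v,q}$. By \eqref{eq:tangentP}, $\Lambda_q'(v)=\Pari(\zeta)+\frac v2G(q)$. The same formula at $1$ gives $\Lambda_q'(1)=\Lambda(1)+\frac12G_1(q)<f$. Hence $v>1$, and
\[
f=\Pari(\zeta)+\frac v2G(q),\qquad\Psi(q)=-\frac{v^2}2G(q).
\]
As $\Psi(q)\le\Lambda(1)-f<0$, we have $G(q)>0$. For $s\in(0,1]$ and $v'\ge1$, inequality \eqref{eq:tangentP} with $\zeta'=\zeta_{v',s}$ gives
\[
\Lambda_s(v')-v'f\ge\Psi(q)+\frac12G(q)(v'-v)^2+\frac12v'(v'-1)\bigl(G(s)-G(q)\bigr).
\]
If $G(s)>G(q)$, this would imply $\Psi(s)>\Psi(q)$. So $q$ maximizes $G$ on $[0,1]$. By \eqref{eq:contact}, $q<1$ and $(q,\delta_q,\nu_{v,q})$ is a type. Lemma \ref{lem:susy} now gives $\Sigma(f)\ge\Psi(q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:high}\textup{(ii)}]
Here $f_1>\Lambda(1)\ge f_\eq$. The lower bound is Theorem \ref{thm:strict} for $f<f_1$, and Lemma \ref{lem:susy} with $\theta=1$ and $q=q_*$ for $f=f_1$.

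For the upper bound, let $\theta=\theta_f$, with $\theta_{f_1}=1$. Then $\theta\to1$ as $f\uparrow f_1$. Let $U\subset(0,1)$ be a compact interval around $q_*$ on which $G_1''<0$. Let $\nu\in\mathrm{RS}$ have finite entropy. The constants $a_j>0$ below depend only on $\xi$ and $U$.

Suppose first that $q\notin U$. Then $\Lambda_q'(1)\le f_1-a_1$. Since $\Lambda_q''$ is bounded on $[1,2]$ uniformly in $q$, there exists $v_0>1$, independent of $q$, such that $\Lambda_q(v_0)-v_0f_1\le-\Lambda^*(f_1)-a_2$. By Lemma \ref{lem:high}, for $f$ close to $f_1$,
\[
\Cpx(\nu,f)\le\Lambda_q(v_0)-v_0f\le-\Lambda^*(f).
\]

Suppose now that $q\in U$, and let $Q$ and $G$ refer to $\zeta_{\theta,q}$. For $\theta$ close to $1$, Lemma \ref{lem:high}, \eqref{eq:CvRS} and Pinsker's inequality applied to $\tanh^2$ give
\[
\Cpx_\theta(\nu)\le\Lambda_q(\theta)-a_3\KL(\nu\,|\,\nu_{\theta,q})\le\Lambda_q(\theta)-2a_3(Q(q)-q)^2.
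\]
By \eqref{eq:ito}, $G\to G_1$ in $C^2([0,1])$ as $\theta\to1$, uniformly in $q$. So, for $\theta$ close to $1$, $G$ is uniformly strongly concave on $U$ and attains its maximum there. Applying \eqref{eq:tangentP} to $\zeta_{\theta,q}$ and to the minimizer defining $\Lambda(\theta)$, we get
\[
\Lambda_q(\theta)-\Lambda(\theta)\le\frac{\theta(1-\theta)}2\bigl(\max G-G(q)\bigr)\le C(1-\theta)G'(q)^2\le C(1-\theta)(Q(q)-q)^2.
\]
Hence $\Cpx_\theta(\nu)\le\Lambda(\theta)$ for $\theta$ close to $1$, and $\Cpx(\nu,f)\le\Lambda(\theta)-\theta f=-\Lambda^*(f)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:SK}]
By \cite[Theorem 1.1]{Lop26}, $\supp\zeta_\eq=[0,q_\beta]$ with $q_\beta>0$ for every $\beta>1$. So Theorem \ref{thm:strict} applies.

For $\zeta\equiv1$, the variable $X_t$ has density $e^{-\beta^2t/2}\cosh x$ with respect to $\gamma_{\beta^2t}$. By \eqref{eq:ito},
\[
Q'(t)=\beta^2e^{-\beta^2t/2}\,\E\bigl[\cosh(\beta\sqrt tZ)^{-3}\bigr],
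\]
which decreases strictly from $\beta^2>1$. Since $Q(0)=0$ and $Q(1)<1$, the function $Q(t)-t$ has a single positive zero $q_*$. It is positive on $(0,q_*)$, and $Q'(q_*)<1$. So Theorem \ref{thm:high}(ii) applies.
\end{proof}

\appendix

\section{Properties of the Parisi PDE}

We use the following facts from \cite[Propositions 1 and 2]{AC15a}. For $\zeta\in\mc P([0,1])$, the function $\Phi_\zeta$ is even in $x$, $|u|<1$ and $0<c\le1$. Each spatial derivative of positive order is continuous and bounded uniformly in $\zeta$. These derivatives and $\Phi_\zeta$ itself converge uniformly when $\zeta$ converges weakly.

By It\^o's formula, $\mathrm dM_t=\sqrt{\xi''}\,c\dd B_t$; see \cite[Lemma B.1]{Bou26a}. With $c$ and $\Phi_\zeta$ evaluated at $(t,X_t)$, we have for almost every $t$
\begin{equation}\label{eq:ito}
Q'=\xi''\E c^2,\qquad(\E c)'=-\zeta Q',\qquad(\E\Phi_\zeta)'=\tfrac12\xi''\zeta Q,\qquad\bigl(\E[XM]-\xi'\E c\bigr)'=\zeta\,(\xi'Q)'.
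\end{equation}
The last identity follows from the second and from $(\E[XM])'=\xi''(\zeta Q+\E c)$. These identities and Lemma \ref{lem:tangent} also hold for the step functions $\zeta_{v,q}$, with the same proofs.

\begin{lemma}\label{lem:reg}
Uniformly in $\zeta\in\mc P([0,1])$ and $(t,x)$,
\[
|\operatorname{artanh}u(t,x)-x|\le C,\qquad C^{-1}\le c(t,x)\cosh^2x\le C,\qquad|\partial_xc|\le Cc,\qquad c(t,x)\le c(t,0).
\]
\end{lemma}

\begin{proof}
Start $X$ from $x$ at time $t$. Differentiating \eqref{eq:PDE} and using the Feynman--Kac formula gives
\[
1\pm u(t,x)=\E[1\pm\tanh X_1],\qquad c(t,x)=\E\Bigl[\cosh(X_1)^{-2}\exp\int_t^1\xi''\zeta\,c(s,X_s)\dd s\Bigr].
\]
The difference $X_1-x$ is a Gaussian variable plus a bounded one. The logarithms of $1\pm\tanh$ and $\cosh^{-2}$ are $2$-Lipschitz. This proves the first two bounds.

The flow $x\mapsto X_s$ is $C$-Lipschitz, so the logarithm of the last integrand is $C$-Lipschitz in $x$. This proves the third bound.

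Finally, $\partial_xc(s,X_s)\exp(3\int_t^s\xi''\zeta c)$ is a bounded martingale. The function $\partial_xc$ vanishes at $x=0$ and is negative for $s=1$, $x>0$. Stopping the martingale when $X$ hits $0$ shows that $\partial_xc\le0$ for $x\ge0$.
\end{proof}

The next lemma is a form of the convexity argument of \cite{AC15b}.

\begin{lemma}\label{lem:tangent}
Let $X$ be the Auffinger--Chen process of $\zeta$ started from $(q,\delta_x)$. For any $\zeta'$ and $x'$, set $\Delta=x'-x+\int_q^1\xi''(\zeta'-\zeta)M\dd t$. Then
\[
\Phi_{\zeta'}(q,x')\ge\Phi_\zeta(q,x)+M_q(x'-x)+\frac12\int_q^1\xi''(\zeta'-\zeta)Q\dd t+\E\mc R,
\]
where $\mc R=\log\cosh(X_1+\Delta)-\log\cosh X_1-M_1\Delta\ge0$. In particular, for the process started from $(0,\delta_0)$,
\begin{equation}\label{eq:tangentP}
\Pari(\zeta')\ge\Pari(\zeta)+\frac12\int_0^1(\zeta'-\zeta)\dd G+\E\mc R.
\end{equation}
\end{lemma}

\begin{proof}
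Let $X'_t=X_t+x'-x+\int_q^t\xi''(\zeta'-\zeta)M\dd s$. The drift of $\Phi_{\zeta'}(t,X'_t)$ is $\xi''\zeta'(Mu_{\zeta'}-\frac12u_{\zeta'}^2)\le\frac12\xi''\zeta'M^2$, while that of $\Phi_\zeta(t,X_t)$ is $\frac12\xi''\zeta M^2$. Subtract, take expectations, and use $\E[M_1\Delta]=M_q(x'-x)+\int\xi''(\zeta'-\zeta)Q\dd t$.
\end{proof}

Since $G$ depends continuously on $\zeta$, inequality \eqref{eq:tangentP} also identifies the first variation. For $\zeta,\zeta'\in\mc P([0,1])$,
\begin{equation}\label{eq:first}
\frac{\mathrm d}{\mathrm ds}\Big|_{s=0^+}\Pari\bigl(\zeta+s(\zeta'-\zeta)\bigr)=\frac12\int_0^1(\zeta'-\zeta)\dd G=-\frac12\int G\dd(\zeta'-\zeta).
\end{equation}

\begin{lemma}\label{lem:opt}
For $\mu\in\mc P((-1,1))$ with second moment $q$, the minimizer of $\TAP(\mu,\cdot)$ on $\mc P([q,1])$ is unique. The minimizer and the minimum are continuous in $\mu$. For every $\bfm\in(-1,1)^N$, the triple $\tau(\bfm)$ is a type. Conversely, if $(q,\zeta,\nu)$ is a type, then $\zeta$ is the minimizer for the image $\mu$ of $\nu$ under $u_\zeta(q,\cdot)$.
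\end{lemma}

\begin{proof}
Uniqueness is part of \cite[Theorem 12]{CPS}. Continuity follows by compactness, since $\TAP(\mu,\zeta)$ is jointly continuous.

By \cite[Lemma B.6(iii)]{Bou26a}, $\zeta_\bfm$ is supported on the maximizers of $G$. By \cite[Theorem 12]{CPS}, recalled in \cite[Lemma B.6(vi)]{Bou26a}, $q_\bfm\in\supp\zeta_\bfm$. So $\max G=G(q_\bfm)=0$, and $\tau(\bfm)$ is a type.

For the converse, Lemma \ref{lem:tangent} gives $\TAP(\mu,\zeta')-\TAP(\mu,\zeta)\ge-\frac12\int G\dd(\zeta'-\zeta)\ge0$.
\end{proof}

\section{Random matrix computations}

Let $\mathrm{sc}_t$ be the semicircle law of variance $t$. Let $\mu$ have compact support in $(0,\infty)$, with $t\int p^{-2}\dd\mu(p)\le1$, and set $g(z)=\int(p+z)^{-1}\dd\mu(p)$. By \cite{Bia97}, the free convolution $\mu_t=\mu\boxplus\mathrm{sc}_t$ has a density bounded by $1/(\pi\sqrt t)$, is supported in $[-tg(0),\infty)$, and satisfies
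\[
\int\frac{\mathrm d\mu_t(x)}{x+z+tg(z)}=g(z)\qquad\text{for }z>0.
\]
Integrating from $z=\infty$ gives $\int\log(x+z+tg(z))\dd\mu_t=\int\log(p+z)\dd\mu+\frac t2g(z)^2$. Consequently,
\begin{equation}\label{eq:biane}
\int\log(x+\lambda)\dd\mu_t(x)\le\int\log p\dd\mu(p)+\frac{\lambda^2}{2t}\quad\text{for }\lambda\ge tg(0),\ \text{ with equality at }\lambda=tg(0).
\end{equation}
Indeed, the derivative of the left-hand side in $\lambda$ is at most $g(0)\le\lambda/t$.

\begin{lemma}\label{lem:det}
Fix $K_1\ge1$ and $\iota>0$. If $\eta$ is small enough and then $N$ is large enough, the following holds. Let $t\in[1/K_1,K_1]$, $D=\diag(c_i)$ with $0<c_i\le1$, $\omega\in\R$ and a symmetric matrix $B$ satisfy
\[
\chi:=\frac{\tr D}N\ge\frac1{K_1},\qquad t\,\frac{\tr D^2}N\le1,\qquad|\omega-t\chi|\le\eta,\qquad0\preceq B\preceq\frac D{1-2\eta}.
\]
Let $W$ be a GOE matrix with off-diagonal variance $t/N$. Let $e$ be a unit vector, and let $E$ be a random symmetric matrix whose compression to $e^\perp$ vanishes. Set $\mc D=\E|\det(I+(\omega-W-E)B)|$.

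\textup{(i)} One has $\mc D\le\E[(1+\|E\|)^4]^{1/2}\,e^{N(t\chi^2/2+\iota)}$.

\textup{(ii)} Suppose also that $B$ is invertible, that $\sum_i\log^2c_i\le K_1N$, and that $(W+E)e$ is independent of the compression of $W$ to $e^\perp$. With $a=\langle e,(B^{-1}+\omega-W-E)e\rangle$,
\[
\mc D\ge\E|a|\;\frac{\det B}{\det D}\,e^{N(t\chi^2/2-\iota)}.
\]
\end{lemma}

\begin{proof}
We choose a small $d>0$, then $\eta$, then $N$. Let $\alpha=(1-2\eta)^2$ and
\[
B'=\alpha B+2\eta\chi I,\qquad D'=(1-2\eta)D+2\eta\chi I.
\]
Then $2\eta\chi I\preceq B'\preceq D'\preceq I$, $\tr D'=N\chi$ and $t\tr D'^2\le N$. So \eqref{eq:biane} applies with $\lambda=t\chi$ to the spectral measure $\mu$ of $P=B'^{-1}$. It applies with equality to that of $P=D'^{-1}$.

By Pastur's theorem \cite{Pas72} and compactness, $\frac1N\E\tr\phi(P+t\chi-W)=\int\phi(x+t\chi)\dd\mu_t+o(1)$ for each Lipschitz function $\phi$. The error is uniform over these matrices $P$ and over $t$.

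\smallskip\noindent\textbf{Step 1: upper bound.}
Let $V=\omega+\mathrm id-W$. The following estimates are written for invertible $B$ and extend by continuity. We have $\|(B^{-1}+V)^{-1}\|\le1/d$. Adding $\mathrm id$ to a real symmetric matrix increases the modulus of its determinant, and $E$ has rank at most $2$. Hence
\[
|\det(I+(\omega-W-E)B)|\le|\det(I+(V-E)B)|\le(1+\|E\|/d)^2\,|\det(I+VB)|.
\]
The function $W\mapsto\log|\det(I+VB)|$ is $(\sqrt N/d)$-Lipschitz for the Hilbert--Schmidt norm. By Gaussian concentration,
\[
\E\bigl[|\det(I+VB)|^2\bigr]^{1/2}\le\exp\bigl(\E\log|\det(I+VB)|+C/d^2\bigr).
\]
The matrix $(I+VB)^{-1}=I-V(B^{-1}+V)^{-1}$ has norm at most $1+\|V\|/d$, for every $B\succeq0$. So replacing $(B,\omega)$ by $(B',t\chi)$ changes the last expectation by at most $CN\eta/d$. After this replacement, the expectation equals
\[
\log\det B'+N\int\log|x+t\chi+\mathrm id|\dd\mu_t+o(N)\le N\Bigl(\frac{t\chi^2}2+Cd\Bigr)+o(N),
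\]
by \eqref{eq:biane} and the bound on the density of $\mu_t$. The Cauchy--Schwarz inequality gives (i).

\smallskip\noindent\textbf{Step 2: lower bound.}
Condition on $(W+E)e$, and assume that $a\ne0$. By the Schur complement formula, the determinant has modulus $|a|\,|\det\Xi|\det B$. Here $\Xi$ is the compression of $B^{-1}+\omega-W$ to $e^\perp$, plus a matrix of rank at most one that is fixed by the conditioning.

We use the Wegner estimate of \cite{APSSS}: for GOE plus an arbitrary deterministic symmetric matrix, the expected number of eigenvalues in an interval is at most $CN$ times its length. Let $\phi(x)=\log\max(x,d)$. With Jensen's inequality, this gives
\[
\log\E|\det\Xi|\ge\E\tr\phi(\Xi)-CdN.
\]
The function $\phi$ is nondecreasing and bounded below, and $B^{-1}\succeq\alpha D'^{-1}$. By monotonicity and interlacing,
\[
\E\tr\phi(\Xi)\ge\E\tr\phi(\alpha D'^{-1}+\omega-W)-o(N),
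\]
where on the right $W$ is an unconditioned GOE matrix. Since $\phi(\alpha x)\ge\phi(x)+\log\alpha$ and $\phi$ is $(1/d)$-Lipschitz, the right-hand side is at least
\[
\E\tr\phi(D'^{-1}+t\chi-W)-\frac{CN\eta}d-o(N)\ge-\log\det D'+\frac{Nt\chi^2}2-\frac{CN\eta}d-o(N).
\]
Here we used the equality case of \eqref{eq:biane}. Finally, $\log\det D'-\log\det D\le\sum_i\log(1+2\eta/c_i)$. Separating the indices with $c_i<\sqrt\eta$ bounds this sum by $CN/|\log\eta|$. This proves (ii).
\end{proof}

\section{Critical points near the origin}

The following estimate is needed only for the upper bound at the single level $f=f_\eq$.

\begin{lemma}\label{lem:origin}
For every $s>0$ there exists $\delta>0$ such that, for large $N$, the expected number of critical points of $F_\TAP$ with $q_\bfm<\delta$ is at most $e^{sN}$.
\end{lemma}

\begin{proof}
We may ignore $\bfm=0$. Since $c\le1$, we have $x_im_i\ge m_i^2$, so $|\nabla S|\ge|\bfx|\ge|\bfm|$. If $\xi''(0)=0$, then $\|\Gamma\|\le Cq^2$ and $\Pi\ge1/(Cq)$, and the claim follows from \eqref{eq:crude}. Assume now that $\xi''(0)>0$.

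\smallskip\noindent\textbf{Step 1: the points with $|\bfm|\ge e^{-N^2}$.}
Here $o(1)$ denotes a quantity that is small when $\eta$ is small, then $\delta$ is small, and then $N$ is large. The points under consideration lie in the local chart at the root. Let $T=\xi'(q)$ and $a=|\bfx|^2/(NT)$, so that $\Pi\le Ca$. By (H), Lemma \ref{lem:det}(i) and \eqref{eq:density},
\[
\mc J(y)\le(1+a)\Bigl(\frac N{2\pi e|\bfx|^2}\Bigr)^{N/2}\exp\Bigl(\frac N2\bigl(1+\log a-a+\kappa Ab^2+o(1)\bigr)\Bigr).
\]
Write $Ab^2=(\alpha_1-\alpha_2)^2$, where $\alpha_1=w/\sqrt{qT}$ and $\alpha_2=\chi\sqrt{T/q}$. The Cauchy--Schwarz inequality gives $\alpha_1\le\sqrt a$, and \eqref{eq:plefka} gives $\alpha_2\le1$. By Lemma \ref{lem:reg}, $w\ge q/c(q,0)$ and $|\chi-c(q,0)|\le C\sqrt q$. So $\alpha_1\alpha_2\ge1-o(1)$.

It follows that $a\ge1-o(1)$ and $-o(1)\le\alpha_1-\alpha_2\le\sqrt a-1/\sqrt a+o(1)$. Since $\kappa=\frac12+o(1)$,
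\[
1+\log a-a+\kappa Ab^2\le\log a-\frac12\Bigl(a-\frac1a\Bigr)+o(1)(1+a).
\]
The function $\log a-\frac12(a-1/a)$ is nonpositive on $[1,\infty)$ and is equivalent to $-a/2$ at infinity. Since $|y-\bfx|\le\eta|\bfx|$, we obtain
\[
\mc J(y)\le e^{o(1)N}\Bigl(\frac N{2\pi e|y|^2}\Bigr)^{N/2}e^{-|y|^2/(CN)}.
\]
In polar coordinates, the integral of this bound over $|y|\ge\frac12e^{-N^2}$ is at most $N^Ce^{o(1)N}$.

\smallskip\noindent\textbf{Step 2: H\"older continuity of $\chi$ at the origin.}
Let $|\bfm|\le r\le1$. Then $|\TAP(\mu_\bfm,\zeta)-\Pari(\zeta)|\le Cr$ for all $\zeta$, so $\Pari(\zeta_\bfm)\le f_\eq+Cr$. Apply \eqref{eq:tangentP} with $\zeta=\zeta_\eq$ and $\zeta'=\zeta_\bfm$. The linear term is nonnegative and $\Delta$ is bounded, so $\E[\Delta^2\cosh(X_1)^{-2}]\le Cr$. By the Cauchy--Schwarz inequality, $\E\Delta^2\le C\sqrt r$.

Let $j(t)=\int_t^1\xi''(\zeta_\bfm-\zeta_\eq)\dd s$. Then $\Delta=\int_0^1j\dd M$, so $\E\Delta^2=\int j^2\dd Q\ge C^{-1}\int j^2\dd t$. As $j$ is Lipschitz, $\|j\|_\infty\le Cr^{1/6}$.

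For any type, \eqref{eq:ito} and an integration by parts give $\chi=\int_q^1\zeta\dd t$. Let $\chi_0$ be its value at the root. Since $1/\xi''$ is smooth on $[0,1]$,
\[
|\chi-\chi_0|=\Bigl|\int_0^1\frac{j'}{\xi''}\dd t\Bigr|\le Cr^{1/6}.
\]

\smallskip\noindent\textbf{Step 3: the points with $|\bfm|<e^{-N^2}$.}
Let $\Theta=1/\chi_0+\xi''(0)\chi_0$, and let $\alpha=C_1r^{1/6}$ with $C_1$ large. By Step 2 and Lemmas \ref{lem:reg} and \ref{lem:semi}, on the ball $|\bfm|<r$ we have $|\nabla S(\bfm)-\Theta\bfm|\le\alpha|\bfm|$, and $S-\frac12(\Theta-\alpha)|\bfm|^2$ is convex. So $R=-\frac12(\Theta-2\alpha)|\bfm|^2$ defines a chart on the punctured ball, in which $|y|\le3\alpha r$ and $\|B\|\le1/\alpha$.

Consider the shell $r/2\le|\bfm|<r$. The matrix in $\mc J$ is $I+VB$, with $V=\Theta-2\alpha-\nabla^2H(\bfm)$. Given $\nabla H=\nabla S$,
\[
|V\bfm|\le3\alpha|\bfm|+|\nabla H(\bfm)-\nabla^2H(\bfm)\bfm|.
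\]
The quadratic part of $H$ does not contribute to the last vector. Since $\Pi\le C$, its conditional $L^2$ norm is at most $N^Cr^2$. Take an orthonormal basis containing $\bfm/|\bfm|$. In this basis, one row of $I+VB$ has $L^2$ norm at most $N^C$, and the others have norm at most $1+\|V\|/\alpha$. By Hadamard's inequality and (H), the conditional mean of $|\det(I+VB)|$ is at most $N^{CN}\alpha^{1-N}$.

The density $\varphi_\bfm$ is at most $N^{CN}r^{-N}$, and $y$ ranges over a set of volume at most $(6\alpha r)^N$. The shell therefore contributes at most $N^{CN}r^{1/6}$. The sum over $r=2^{-n}e^{-N^2}$, $n\ge0$, tends to $0$.
\end{proof}

\end{document}
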